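# A SHORT PROOF OF RELAXATION FOR THE MEAN-FIELD ZERO-RANGE PROCESS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of Graham's theorem that the fluid limit of the zero-range process on the complete graph relaxes exponentially fast in Kullback–Leibler divergence. The main observation is that the dynamics preserves log-concavity of the tail. The resulting bound is explicit and holds at all times.

**1. Introduction.** Fix an integer $R\ge1$, and put $R$ balls into each of $N$ boxes. Every ordered pair of boxes $(i,j)$ carries an independent Poisson clock of rate $1/N$. When the clock rings, box $i$ passes a ball to box $j$, provided it has one. This is the mean-field zero-range process (MFZRP). Write $B_i(t)$ for the number of balls in box $i$, and $X_k(t)$ for the fraction of boxes holding exactly $k$ balls.

Graham [6] proved two theorems about the empirical distribution $\mathbf X=(X_0,X_1,\ldots)$. The first identifies its limit as $N\to\infty$. This *fluid limit* is the probability distribution $\mathbf x(t)$ that solves

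$$\frac{d}{dt}x_k=m_{k-1}-m_k,\qquad m_k=(1-x_0)x_k-x_{k+1},\qquad m_{-1}=0,\tag{1.1}$$

starting from the point mass $\mathbf x(0)=\delta_R$.

THEOREM 1.1. *For all $T>0$ and $\delta>0$, with $\|\cdot\|$ the sup norm,*

$$\limsup_{N\to\infty}N^{-1}\log\mathbb P\Big(\sup_{0\le t\le T}\|\mathbf X(t)-\mathbf x(t)\|>\delta\Big)<0.$$

The second, which is the main result of [6], gives the rate at which $\mathbf x(t)$ approaches the geometric distribution $G^R$ with mean $R$. We prove it in a nonasymptotic form. Set

$$\rho=\frac R{R+1},\qquad \gamma=(1-\sqrt\rho)^2=\Big(\frac{1-\rho}{1+\sqrt\rho}\Big)^2\ge\frac1{4(R+1)^2}.$$

THEOREM 1.2. *For all $t\ge0$,*

$$D_{\mathrm{KL}}(\mathbf x(t)\|G^R)\le 2R(R+1)^2e^{-\gamma t}.$$

*In particular,*

$$\limsup_{t\to\infty}t^{-1}\log D_{\mathrm{KL}}(\mathbf x(t)\|G^R)\le-\frac1{4(R+1)^2}=-\Omega(R^{-2}).$$

The proof in [6] estimates the entropy production. It first obtains stretched exponential decay from log Sobolev inequalities for truncated random walks. It then improves this using Hardy's inequality and a bootstrap over a doubly exponential sequence of scales.

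Later work has concerned more general initial conditions. Merle and Salez [10] proved convergence, without a rate, from every initial distribution with finite mean. The MFZRP is also a model of money exchange [5]. In that setting, Cao and Jabin [2] obtained a bound of the form $Ce^{-c\sqrt t}$ for a broad class of initial data. Both papers rely on entropy production. We know of no earlier proof of the exponential rate other than Graham's.

Our proof needs neither entropy production nor functional inequalities. It follows a single number, the fraction $\lambda=1-x_0$ of nonempty boxes, and has three steps.

(i) The tail of $\mathbf x$ stays log-concave, because a small time step acts on it as a convolution.

(ii) A log-concave tail forces $\lambda\ge\rho$ and $D_{\mathrm{KL}}\le(R+1)^2(\lambda-\rho)$.

(iii) Since $\lambda\ge\rho$, the tail lies above an explicit curve that tends to the geometric tail. The mean is conserved, so $\lambda-\rho$ must be exponentially small.

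Several ingredients are classical. The stability of log-concavity under convolution can be found in [7, 8]. Distributions with log-concave tails are the increasing failure rate distributions of reliability theory [1]. Step (ii) is an analogue, for the divergence, of known geometric approximation bounds for that class; see Daly [3] and the references there. Step (iii) is a comparison with a homogeneous biased random walk, a device already used in [6], and $\gamma$ is the familiar spectral gap of that walk. Our contribution is to notice that the nonlinear equation preserves log-concavity of the tail, and that this reduces the theorem to one linear comparison.

In Section 3, we construct the fluid limit by Euler's method. Section 4 carries out the three steps for the Euler scheme, and Section 5 deduces Theorem 1.2. For completeness, Section 6 proves Theorem 1.1 by the standard martingale and Gronwall argument [4, 9, 10]. Section 7 discusses other initial distributions. No result of [6] is used.

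**2. Notation.** Let $\mathbb N=\{0,1,\ldots\}$ and $G^R_k=(1-\rho)\rho^k$. For a probability distribution $\mathbf x$ on $\mathbb N$, with $0\log0=0$,

$$D_{\mathrm{KL}}(\mathbf x\|G^R)=\sum_{k\ge0}x_k\log\frac{x_k}{G^R_k}=\sum_{k\ge0}\Big(x_k\log\frac{x_k}{G^R_k}-x_k+G^R_k\Big).\tag{2.1}$$

The terms of the last sum are nonnegative and continuous in $x_k$.

The *tail* of $\mathbf x$ is the sequence $F_k=\sum_{j\ge k}x_j$. Thus $x_k=F_k-F_{k+1}$, and the mean of $\mathbf x$ is $\sum_{k\ge1}F_k$. The set of tails,

$$\mathcal K=\{F:1=F_0\ge F_1\ge\cdots,\ F_k\to0\},$$

is complete in the sup norm. Whenever a tail $F$ is under discussion, we write $\lambda=F_1$.

A nonnegative sequence $(a_k)_{k\in\mathbb Z}$ is *log-concave* if

$$a_{j-1}a_{k+1}\le a_ja_k\qquad\text{for all }j\le k.\tag{2.2}$$

For a sequence indexed by $\mathbb N$, we require (2.2) for $1\le j\le k$. The tail $1_{\{k\le R\}}$ of $\delta_R$ is log-concave. Taking $j=1$ shows that every log-concave tail satisfies

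$$F_{k+1}\le\lambda F_k,\qquad k\ge0,\tag{2.3}$$

the case $k=0$ being an equality.

**3. The MFZRP fluid limit.** In terms of tails, (1.1) reads $dF/dt=V(F)$, where $V_0=0$ and

$$V_k(F)=F_1(F_{k-1}-F_k)-(F_k-F_{k+1}),\qquad k\ge1.$$

For $F,F'\in\mathcal K$ we have $\|V(F)\|\le1$ and $\|V(F)-V(F')\|\le5\|F-F'\|$.

Let $0<h\le1/4$. For $p\in[0,1]$, define an averaging operator

$$(P_pa)_k=hp\,a_{k-1}+(1-h-hp)a_k+h\,a_{k+1}.$$

The Euler step $\Phi(F)=F+hV(F)$ is then given by

$$\Phi(F)_0=1,\qquad\Phi(F)_k=(P_\lambda F)_k\quad(k\ge1).$$

The three weights are nonnegative, sum to one and do not depend on $k$. Hence $\Phi$ maps $\mathcal K$ into itself. It also preserves the mean, since $\sum_{k\ge1}V_k(F)$ telescopes to $F_1-F_1=0$. Let $F^n=\Phi^n(F(0))$ be the $n$th iterate, where $F(0)$ is the tail of $\delta_R$.

LEMMA 3.1. *Equation (1.1) has a unique solution among probability distributions. Its tail $F(t)$ is the limit of $F^{\lfloor t/h\rfloor}$ as $h\to0$.*

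PROOF. Call a right-continuous path $Y:[0,T]\to\mathcal K$ an *$\eta$-solution* if

$$\Big\|Y(t)-F(0)-\int_0^tV(Y(s))\,ds\Big\|\le\eta,\qquad0\le t\le T.$$

By Gronwall's inequality, an $\eta$-solution $Y$ and an $\eta'$-solution $Y'$ satisfy

$$\sup_{t\le T}\|Y(t)-Y'(t)\|\le(\eta+\eta')e^{5T}.\tag{3.1}$$

The path $t\mapsto F^{\lfloor t/h\rfloor}$ is an $h$-solution. By (3.1), these paths converge uniformly as $h\to0$. Their limit is a $0$-solution, and (3.1) shows that there is no other. □

**4. Bounds on the Euler scheme.** The following lemmas are the three steps described in the Introduction.

LEMMA 4.1. *If $F\in\mathcal K$ is log-concave and $\lambda>0$, then $\Phi(F)$ is log-concave.*

LEMMA 4.2. *If $\mathbf x$ has mean $R$ and a log-concave tail $F$, then $\lambda\ge\rho$ and*

$$D_{\mathrm{KL}}(\mathbf x\|G^R)\le(R+1)^2(\lambda-\rho).$$

Every iterate $F^n$ has mean $R$, so $F^n_1>0$. By Lemma 4.1 and induction, every $F^n$ is log-concave. Lemma 4.2 therefore gives $F^n_1\ge\rho$ for all $n$. This is all that we need for the third step.

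LEMMA 4.3. *For all $n,k\ge0$,*

$$F^n_k\ge\rho^k-(1-\gamma h)^n\rho^{k/2}.$$

PROOF OF LEMMA 4.1. We first recall why $P_\lambda$ preserves log-concavity on $\mathbb Z$. Let $a$ be log-concave, let $s\ge0$, and put $c_k=a_k+sa_{k-1}$. For $j\le k$,

$$\begin{aligned}c_jc_k-c_{j-1}c_{k+1}={}&(a_ja_k-a_{j-1}a_{k+1})+s(a_ja_{k-1}-a_{j-2}a_{k+1})\\&+s^2(a_{j-1}a_{k-1}-a_{j-2}a_k).\end{aligned}$$

Each bracket is nonnegative by (2.2). For the middle one, use $a_{j-2}a_{k+1}\le a_{j-1}a_k\le a_ja_{k-1}$. So $c$ is log-concave.

The polynomial $h+(1-h-h\lambda)z+h\lambda z^2$ has positive coefficients and discriminant at least $1-4h\ge0$. It therefore factors as $h(1+sz)(1+s'z)$ with $s,s'>0$. Up to a shift and the factor $h$, the operator $P_\lambda$ is thus a composition of two maps of the form $a\mapsto c$.

Now extend $F$ to $\mathbb Z$ by setting

$$F_{-1}=1/\lambda,\qquad F_k=0\quad(k<-1).$$

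The extension is log-concave, as the only new nontrivial case of (2.2) is $j=0$, which is (2.3). Moreover,

$$(P_\lambda F)_0=h+(1-h-h\lambda)+h\lambda=1=\Phi(F)_0.$$

Hence $\Phi(F)$ is the restriction to $\mathbb N$ of the log-concave sequence $P_\lambda F$. □

PROOF OF LEMMA 4.2. Summing (2.3) over $k\ge0$ gives $R\le\lambda(R+1)$, that is, $\lambda\ge\rho$.

Suppose that $F_k>0$. From (2.3) we get $F_k\le\lambda^k$ and $x_k/F_k\ge1-\lambda$. The latter gives

$$\frac{x_k^2}{F_k}=x_k-\frac{x_k}{F_k}F_{k+1}\le x_k-(1-\lambda)F_{k+1}.$$

Using $\log u\le u-1$ twice,

$$\begin{aligned}x_k\log\frac{x_k}{G^R_k}&=x_k\log\frac{F_k}{\rho^k}+x_k\log\frac{(R+1)x_k}{F_k}\\&\le kx_k\frac{\lambda-\rho}\rho+(R+1)\frac{x_k^2}{F_k}-x_k\\&\le kx_k\frac{\lambda-\rho}\rho+Rx_k-(R+1)(1-\lambda)F_{k+1}.\end{aligned}$$

If $F_k=0$, the first and last expressions both vanish. Summing over $k\ge0$,

$$D_{\mathrm{KL}}(\mathbf x\|G^R)\le(R+1)(\lambda-\rho)+R-R(R+1)(1-\lambda)=(R+1)^2(\lambda-\rho).\qquad\square$$

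PROOF OF LEMMA 4.3. Write $g^n_k$ for the claimed lower bound. The operator $P_\rho$ fixes the sequence $(\rho^k)$ and multiplies $(\rho^{k/2})$ by $1-\gamma h$. Hence $P_\rho g^n=g^{n+1}$.

We use induction on $n$. The claim holds for $n=0$ because $g^0_k\le0$, and it holds for $k=0$ because $g^n_0\le1$. Assume that $F^n\ge g^n$, and let $k\ge1$. Since $F^n_1\ge\rho$ and $F^n$ is nonincreasing,

$$F^{n+1}_k=(P_\rho F^n)_k+h(F^n_1-\rho)(F^n_{k-1}-F^n_k)\ge(P_\rho g^n)_k=g^{n+1}_k.\qquad\square$$

**5. Convergence of $D_{\mathrm{KL}}$.** Conservation of the mean turns the lower bounds on $F^n_2,F^n_3,\ldots$ into an upper bound on $F^n_1$.

PROOF OF THEOREM 1.2. The sequences $(F^n_k)_{k\ge1}$ and $(\rho^k)_{k\ge1}$ both sum to $R$. By Lemma 4.3,

$$F^n_1-\rho=\sum_{k\ge2}(\rho^k-F^n_k)\le(1-\gamma h)^n\frac\rho{1-\sqrt\rho}\le2R(1-\gamma h)^n,$$

where we used $\rho/(1-\sqrt\rho)=R(1+\sqrt\rho)$. By Lemma 4.2, the distribution $\mathbf x^n$ with tail $F^n$ satisfies

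$$D_{\mathrm{KL}}(\mathbf x^n\|G^R)\le2R(R+1)^2(1-\gamma h)^n.$$

Take $n=\lfloor t/h\rfloor$ and let $h\to0$. By Lemma 3.1, $\mathbf x^n\to\mathbf x(t)$ coordinatewise. Fatou's lemma, applied to the last sum in (2.1), gives the result. □

**6. Convergence to the fluid limit.** In view of (3.1), it is enough to show that the empirical tail is very likely to be an approximate solution.

PROOF OF THEOREM 1.1. Let $Y(t)\in\mathcal K$ be the tail of $\mathbf X(t)$, and let $L$ be the generator of the MFZRP. For $k\ge1$,

$$LY_k=\frac1{N^2}\sum_{i\ne j}1_{\{B_i\ge1\}}\big(1_{\{B_j=k-1\}}-1_{\{B_i=k\}}\big).$$

Including the $N$ diagonal terms would give $V_k(Y)$, so $|LY_k-V_k(Y)|\le1/N$. Define

$$M_k(t)=Y_k(t)-Y_k(0)-\int_0^tLY_k(s)\,ds.$$

This vanishes identically unless $1\le k\le NR$.

Let $|\theta|\le1$ and $f=\theta NY_k$. The jumps of $f$ have size at most $|\theta|$, and their total rate is at most $N$. As $e^u\le1+u+u^2$ for $|u|\le1$, we have $e^{-f}Le^f\le Lf+N\theta^2$. Therefore $\exp(\theta NM_k(t)-N\theta^2t)$ is bounded above by the mean-one martingale

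$$\exp\Big(f(t)-f(0)-\int_0^t(e^{-f}Le^f)(s)\,ds\Big).$$

Put $\eta=\min\{2T,\delta e^{-5T}/4\}$. Doob's inequality with $\theta=\pm\eta/(2T)$, together with a union bound over $k$, gives

$$\mathbb P\Big(\sup_{t\le T}\|M(t)\|>\eta\Big)\le2NR\,e^{-N\eta^2/(4T)}.$$

Outside this event, and for $N\ge T/\eta$, the path $Y$ is a $2\eta$-solution. Then (3.1) shows that, for all $t\le T$,

$$\|\mathbf X(t)-\mathbf x(t)\|\le2\|Y(t)-F(t)\|\le4\eta e^{5T}\le\delta.\qquad\square$$

**7. The initial configuration.** Sections 3–5 use only two properties of $\delta_R$: it has mean $R>0$, and its tail is log-concave. The first inequality of Theorem 1.2 thus holds, with the same constants, for every initial distribution with these properties, whether or not $R$ is an integer. Poisson and binomial distributions are examples. Without log-concavity, $\lambda$ may be smaller than $\rho$, and the comparison in Lemma 4.3 is no longer available. For such initial distributions we refer to [2, 10].

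## REFERENCES

[1] BARLOW, R. E. and PROSCHAN, F. (1975). *Statistical Theory of Reliability and Life Testing*. Holt, Rinehart and Winston, New York.

[2] CAO, F. and JABIN, P.-E. (2022). From interacting agents to Boltzmann–Gibbs distribution of money. arXiv:2208.05629.

[3] DALY, F. (2015). Compound geometric approximation under a failure rate constraint. arXiv:1504.06498.

[4] DARLING, R. W. R. and NORRIS, J. R. (2008). Differential equation approximations for Markov chains. *Probab. Surv.* **5** 37–79.

[5] DRĂGULESCU, A. and YAKOVENKO, V. M. (2000). Statistical mechanics of money. *Eur. Phys. J. B* **17** 723–729.

[6] GRAHAM, B. T. (2009). Rate of relaxation for a mean-field zero-range process. *Ann. Appl. Probab.* **19** 497–520. arXiv:0712.2599.

[7] HOGGAR, S. G. (1974). Chromatic polynomials and logarithmic concavity. *J. Combin. Theory Ser. B* **16** 248–254.

[8] KEILSON, J. and GERBER, H. (1971). Some results for discrete unimodality. *J. Amer. Statist. Assoc.* **66** 386–389.

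[9] KURTZ, T. G. (1970). Solutions of ordinary differential equations as limits of pure jump Markov processes. *J. Appl. Probab.* **7** 49–58.

[10] MERLE, M. and SALEZ, J. (2019). Cutoff for the mean-field zero-range process. *Ann. Probab.* **47** 3170–3201. arXiv:1804.04608.
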